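\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\N{\mathbb N}
\def\A{\mathcal A}
\def\L{\mathcal L}

\begin{document}

\title[Sturm numbers and invariant 3iet words]{An elementary proof that substitution invariant 3iet words have a Sturm slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnoux, Berth\'e, Mas\'akov\'a and Pelantov\'a proved that if a word coding a non-degenerate exchange of three intervals is fixed by a primitive substitution, then its slope is a Sturm number. We give a short proof that needs neither balance theorems nor eigenvalues. Comparing the orbits on the two sides of a discontinuity yields an explicit quadratic polynomial which vanishes at the slope and changes sign between $0$ and $1$.
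\end{abstract}

\maketitle

\section{Introduction}

Sturm numbers arose in the work of Crisp, Moran, Pollington and Shiue~\cite{crisp} as the slopes of the characteristic sturmian words that are fixed by a non-trivial substitution. We take as our definition the description found by Allauzen~\cite{allauzen}:

\smallskip
{\em A Sturm number is a quadratic irrational $\varepsilon\in(0,1)$ whose algebraic conjugate $\varepsilon'$ lies outside $(0,1)$.}
\smallskip

Sturmian words code exchanges of two intervals, and Yasutomi~\cite{yasutomi} determined which of them are substitution invariant. The next case is that of 3iet words, which code exchanges of three intervals, of lengths $\alpha,\beta,\gamma$, with permutation $(321)$. For these, Arnoux, Berth\'e, Mas\'akov\'a and Pelantov\'a established the following necessary condition, the main result of their paper.

\begin{thm}[{\cite[Theorem B]{abmp}}]
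The slope
$$
\varepsilon=\frac{\alpha+\beta}{\alpha+2\beta+\gamma}
$$
of a non-degenerate 3iet word fixed by a primitive substitution is a Sturm number.
\end{thm}

The proof in~\cite{abmp} analyses the spectrum of the incidence matrix. It rests on two results of Adamczewski, one on the imbalance of non-degenerate 3iet words~\cite{adam1} and one on the balance of fixed points of substitutions~\cite{adam2}. A cubic Perron eigenvalue is excluded with the help of the non-existence of cubic Salem numbers, and the quadratic case requires a further argument when $\pm1$ is an eigenvalue. The later characterizations of the invariant words~\cite{bmp} and of the substitutions fixing them~\cite{amp} take the theorem as an input.

The only outside fact used in our proof is that the multiples of an irrational number are dense modulo $1$. Let $g(w)$ be the total translation performed along an orbit segment coded by the word $w$, and let $\varphi$ be the substitution. The words $B$ and $AC$ occur in arbitrarily long common contexts, hence so do their images under $\varphi$. A long context almost determines the position of the orbit, and this forces
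\begin{equation}\label{e:key}
g(\varphi(B))=g(\varphi(A))+g(\varphi(C)).
\end{equation}
Once the letter $B$ has been eliminated in this way, the boundedness of the orbit gives a quadratic equation for $\varepsilon$, and the Sturm property can be read from the signs of its coefficients.

The ingredients have precedents. That itineraries on the two sides of a discontinuity differ by replacing $AC$ with $B$ is observed by Mas\'akov\'a, Pelantov\'a and Starosta~\cite[Lemma 5.2]{mps}, and our Lemma~\ref{l:context} is a version of their observation. The function $g$ comes from~\cite{abmp}. Identity~\eqref{e:key} is implicit there, and Ambro\v z, Mas\'akov\'a and Pelantov\'a~\cite{amp} refine it to an identity between words, but in both papers it comes out of the spectral analysis. It could also be deduced from the bounded remainder theorems of Kesten~\cite{kesten} and Oren~\cite{oren} (see also~\cite{ks}), since it expresses the cancellation of two jumps of a step function along an orbit. Our last step is a form of the classical computation for sturmian morphisms, see~\cite{allauzen} and~\cite[Chapter 2]{lothaire}. What we add is a direct proof of~\eqref{e:key}, and the remark that nothing more is needed.

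Section~\ref{s:prel} fixes the notation, and Section~\ref{s:rot} recalls the link with rotations. Identity~\eqref{e:key} is proved in Section~\ref{s:trans} and the theorem in Section~\ref{s:main}. We do not use or revisit the combinatorial characterization of 3iet words given in~\cite[Theorem A]{abmp}.

\section{Preliminaries}\label{s:prel}

Let $\A=\{A,B,C\}$. We write $|w|$ for the length of a word $w\in\A^*$, and $|w|_X$ for the number of occurrences of the letter $X$ in $w$. A word $w$ \emph{occurs at position} $i$ in $u=u_0u_1u_2\cdots$ if $w=u_i\cdots u_{i+|w|-1}$. The words occurring in $u$ form its \emph{language} $\L(u)$.

A \emph{substitution} is a morphism $\varphi:\A^*\to\A^*$ sending each letter to a non-empty word. It is \emph{primitive} if, for some $k\geq1$, each word $\varphi^k(X)$, $X\in\A$, contains all three letters. We say that $\varphi$ \emph{preserves} $\L(u)$ if $\varphi(\L(u))\subset\L(u)$. This holds whenever $\varphi(u)=u$, and it passes to the powers of $\varphi$.

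We parametrize 3iet words as in~\cite{abmp}. Rescale so that $\alpha+2\beta+\gamma=1$, and translate so that the coded orbit starts at $0$. Then $\varepsilon=\alpha+\beta$, and the exchange acts on an interval $I=[c,c+l)$ of length $l=\alpha+\beta+\gamma$, where
\begin{equation}\label{e:par}
0<\varepsilon<1,\qquad \max(\varepsilon,1-\varepsilon)<l<1,\qquad -l<c\leq0 .
\end{equation}
Put $d=c+l-1+\varepsilon$. The exchange is the bijection $T:I\to I$ given by $T(x)=x+t_X$ for $x\in I_X$, with
$$
\begin{array}{lll}
I_A=[c,d),\quad & I_B=[d,c+\varepsilon),\quad & I_C=[c+\varepsilon,c+l),\\[1mm]
t_A=1-\varepsilon, & t_B=1-2\varepsilon, & t_C=-\varepsilon .
\end{array}
$$

\begin{de}
Let $x_n=T^n(0)$. The \emph{3iet word} with parameters $\varepsilon,l,c$ is the word $u=(u_n)_{n\in\N}$ determined by $x_n\in I_{u_n}$. It is \emph{non-degenerate} if
\begin{equation}\label{e:nondeg}
\varepsilon\notin\Q\qquad\hbox{and}\qquad l\notin\Z+\Z\varepsilon .
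\end{equation}
\end{de}

Condition~\eqref{e:nondeg} is the hypothesis under which the theorem is proved in~\cite{abmp}. It is equivalent to $u$ having $2n+1$ factors of each length $n$, see~\cite{adam1}. From now on, $u$ is a non-degenerate 3iet word.

\section{The underlying rotation}\label{s:rot}

The map $T$ is induced by a rotation, a fact going back to Katok and Stepin~\cite{katok}. We need the following consequence.

\begin{lem}\label{l:dense}
The map $T$ has no periodic point. For each $\eta\in(0,l)$ there is $N\geq1$ such that, for all $x\in I$, the set $\{x,T(x),\dots,T^N(x)\}$ meets every subinterval of $I$ of length $\eta$.
\end{lem}

\begin{proof}
Regard $I$ as an arc of the circle $\R/\Z$, and let $R(x)=x-\varepsilon$. On $I_A\cup I_C$ we have $T=R$. On $I_B$ we have $T=R^2$, and $R(I_B)$ is the complementary arc $[c+l,c+1)$. Thus the $T$-orbit of $x\in I$ is its $R$-orbit with the points outside $I$ deleted. As $\varepsilon$ is irrational, no orbit is periodic, and for large $N$ the set $\{0,-\varepsilon,\dots,-N\varepsilon\}$ meets every arc of length $\eta$. So does its translate $\{x,R(x),\dots,R^N(x)\}$, whose points in $I$ are among $x,T(x),\dots,T^N(x)$.
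\end{proof}

In particular, $(x_n)$ visits every open subinterval of $I$ infinitely often.

\section{Translations along factors}\label{s:trans}

For $w\in\A^*$ put
$$
g(w)=|w|_At_A+|w|_Bt_B+|w|_Ct_C .
$$
The function $g$ is additive under concatenation, and
\begin{equation}\label{e:g}
g(w)=x_{i+|w|}-x_i\qquad\hbox{if $w$ occurs at position $i$ in $u$.}
\end{equation}
Hence $|g|<l$ on $\L(u)$.

\begin{lem}\label{l:close}
Let $\eta$ and $N$ be as in Lemma~\ref{l:dense}. If a word of length at least $N$ occurs in $u$ at positions $i$ and $j$, then $|x_i-x_j|<\eta$.
\end{lem}

\begin{proof}
We may assume that $\delta=x_j-x_i\geq0$. By~\eqref{e:g}, $x_{j+k}=x_{i+k}+\delta$ for $0\leq k\leq N$. For one of these $k$ we have $x_{i+k}\geq c+l-\eta$. Since $x_{j+k}<c+l$, we get $\delta<\eta$.
\end{proof}

The condition $l\notin\Z+\Z\varepsilon$ enters only through the next lemma.

\begin{lem}\label{l:context}
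For each $N\geq1$ there are words $p,z$ of length $N$ such that both $pBz$ and $pACz$ belong to $\L(u)$.
\end{lem}

\begin{proof}
The points $T^k(d)$, $k\in\Z$, lie in $d+\Z+\Z\varepsilon$. By~\eqref{e:nondeg}, this set contains neither $c$ nor $c+\varepsilon$. Moreover $T^k(d)\neq d$ for $k\neq0$. So for $k\neq0$ the point $T^k(d)$ is interior to one of $I_A,I_B,I_C$.

Let $p$ code $T^{-N}(d),\dots,T^{-1}(d)$, and let $z$ code $T(d),\dots,T^N(d)$. If $|y|$ is small, then $T^k(d)+y$ lies in the same interval as $T^k(d)$ for $0<|k|\leq N$. Therefore the orbit of $T^{-N}(d)+y$ reads $p$ and arrives at $d+y$, while the orbit of $T(d)+y$ reads $z$. As $T(d)=c+l-\varepsilon$, the steps in between are
$$
\begin{array}{ll}
d+y\ \xrightarrow{\ B\ }\ T(d)+y & \hbox{ for small } y>0,\\[1mm]
d+y\ \xrightarrow{\ A\ }\ c+l+y\ \xrightarrow{\ C\ }\ T(d)+y & \hbox{ for small } y<0 .
\end{array}
$$
The sequence $(x_n)$ comes arbitrarily close to $T^{-N}(d)$ from both sides, so both $pBz$ and $pACz$ occur in $u$.
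\end{proof}

\begin{prop}\label{p:main}
Let $\varphi$ be a substitution preserving $\L(u)$, and put $h=g\circ\varphi$. Then
$$
h(B)=h(A)+h(C)\qquad\hbox{and}\qquad \varepsilon\,h(A)+(1-\varepsilon)\,h(C)=0 .
$$
\end{prop}

\begin{proof}
Fix $\eta\in(0,l)$. Take $N$ from Lemma~\ref{l:dense} and $p,z$ from Lemma~\ref{l:context}. The words $\varphi(pB)\varphi(z)$ and $\varphi(pAC)\varphi(z)$ occur in $u$, say at positions $i$ and $j$. Let $i'=i+|\varphi(pB)|$ and $j'=j+|\varphi(pAC)|$. Then $\varphi(p)$ occurs at $i$ and $j$, and $\varphi(z)$ occurs at $i'$ and $j'$. Both have length at least $N$, so~\eqref{e:g} and Lemma~\ref{l:close} give
$$
|h(B)-h(AC)|=|h(pB)-h(pAC)|=|(x_{i'}-x_i)-(x_{j'}-x_j)|<2\eta .
$$
Letting $\eta\to0$ proves the first identity.

Now put $a(w)=|w|_A+|w|_B$ and $b(w)=|w|_B+|w|_C$. By the definition of $g$ and by the first identity,
\begin{equation}\label{e:ab}
g(w)=a(w)(1-\varepsilon)-b(w)\varepsilon,\qquad h(w)=a(w)h(A)+b(w)h(C).
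\end{equation}
Eliminating $a(w)$, we obtain
$$
(1-\varepsilon)\,h(w)-h(A)\,g(w)=b(w)\bigl(\varepsilon\,h(A)+(1-\varepsilon)\,h(C)\bigr).
$$
The left side is bounded on $\L(u)$, because $g$ is bounded there and $\varphi$ preserves $\L(u)$. But $b$ is unbounded on $\L(u)$, since $C$ occurs infinitely often in $u$. The second identity follows.
\end{proof}

\section{The Sturm condition}\label{s:main}

We can now prove the theorem. The argument uses only that $\varphi$ preserves the language, so we state it in that form.

\begin{thm}
Let $u$ be a 3iet word whose parameters $\varepsilon,l,c$ satisfy~\eqref{e:par} and~\eqref{e:nondeg}. If a primitive substitution $\varphi$ preserves $\L(u)$, in particular if $\varphi(u)=u$, then $\varepsilon$ is a Sturm number.
\end{thm}

\begin{proof}
Replacing $\varphi$ by a power, we may assume that $\varphi(A)$ and $\varphi(C)$ contain the letter $B$. The integers $a_X=a(\varphi(X))$ and $b_X=b(\varphi(X))$ are then positive for $X=A,C$. By~\eqref{e:ab}, $h(X)=a_X(1-\varepsilon)-b_X\varepsilon$. So the second identity of Proposition~\ref{p:main} says that $\varepsilon$ is a root of
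$$
P(x)=x\bigl(a_A(1-x)-b_Ax\bigr)+(1-x)\bigl(a_C(1-x)-b_Cx\bigr)\in\Z[x].
$$
This polynomial has degree at most $2$, and
$$
P(0)=a_C>0,\qquad P(1)=-b_A<0 .
$$
As $P\neq0$ and $\varepsilon$ is irrational, $P$ has degree exactly $2$ and its roots are $\varepsilon$ and $\varepsilon'$. Because of the change of sign, exactly one of them lies in $(0,1)$. That root is $\varepsilon$, so $\varepsilon'\notin(0,1)$.
\end{proof}

The description of the eigenvectors in~\cite[Corollary 7.1]{abmp} now follows from the theorem. Let $M=(|\varphi(X)|_Y)_{X,Y\in\A}$ be the incidence matrix of $\varphi$, and let $\vec t=(t_A,t_B,t_C)^T$.

\begin{coro}
Under the hypotheses of the theorem, the Perron eigenvalue $\Lambda$ of $M$ is an irrational element of $\Q(\varepsilon)$. The vector $\vec t$ is a right eigenvector for its conjugate $\Lambda'$, and $\vec t\,'=(1-\varepsilon',1-2\varepsilon',-\varepsilon')^T$ is a right eigenvector for $\Lambda$.
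\end{coro}

\begin{proof}
We have $M\vec t=(h(A),h(B),h(C))^T$. By Proposition~\ref{p:main}, this equals $\lambda\vec t$ with $\lambda=h(A)/(1-\varepsilon)\in\Q(\varepsilon)$. Conjugation gives $M\vec t\,'=\lambda'\vec t\,'$. Since $\varepsilon'\notin[0,1]$, the entries of $\vec t\,'$ are all positive or all negative, and so $\lambda'=\Lambda$ by the Perron--Frobenius theorem. Finally, $\Lambda$ is a simple eigenvalue and $\vec t,\vec t\,'$ are linearly independent, whence $\Lambda'\neq\Lambda$.
\end{proof}

It is also shown in~\cite{abmp}, for $\varphi(u)=u$, that $M$ is non-singular, that $\Lambda$ is a unit and that $c,l\in\Q(\varepsilon)$. These statements are not part of the theorem, and we do not reprove them.

\begin{rem}
The condition $l\notin\Z+\Z\varepsilon$ cannot be dropped. Take $\varepsilon=(7+\sqrt5)/22$, $l=2\varepsilon$ and $c=\varepsilon-1$. Then $T$ swaps $I_C$ with $I_A\cup I_B$, and $T^2$ exchanges $I_A$ and $I_B$, whose lengths are in the golden ratio. The resulting 3iet word is $\psi(f)$, where $\psi(A)=CA$, $\psi(B)=CB$, and $f$ is the Fibonacci word, fixed by $\tau:A\mapsto AB,\ B\mapsto A$. The primitive substitution
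$$
\varphi:\quad A\mapsto CBCA,\qquad B\mapsto CB,\qquad C\mapsto CA
$$
satisfies $\varphi\psi=\psi\tau^2$, so it fixes $\psi(f)$. Yet $\varepsilon'=(7-\sqrt5)/22$ lies in $(0,1)$.
\end{rem}

\end{document}
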